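\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ox}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dg}{\mathrm{dg}}

\begin{document}

\title[Reconstruction by localization]{Auxiliary Grassmann variables for Fermi fields: Reconstruction by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the reconstruction theorem of Brunetti, D\"utsch, Fredenhagen and Rejzner for algebras with auxiliary Grassmann variables, by inverting one central element. Existence and universality are obtained under the original hypotheses. The injectivity claimed in the original statement is false in general: we give a counterexample, and prove injectivity under a necessary and sufficient condition.
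\end{abstract}

\maketitle

\section{Introduction}

Brunetti, D\"utsch, Fredenhagen and Rejzner \cite{BDFR} showed how Fermi fields fit into the C*-algebraic framework of Buchholz and Fredenhagen \cite{BF}, where a quantum field theory is generated by formal S-matrices $S(F)$ of local functionals. An odd functional $F$ is first multiplied by an odd element $\eta$ of an auxiliary Grassmann algebra $G$, and enters through $S(\eta F)$. This gives an algebra $\fA_G$ for each $G$, and the task is to extract a field algebra $\fA$ which is independent of the parameters. The reconstruction theorem \cite[Thm.~3.2]{BDFR} asserts that, under suitable axioms on the functor $G\mapsto\fA_G$, there is a universal family of embeddings
\[
\sigma_G:\fA_G\to G\ox\fA\ .
\]

The only earlier proof known to us is the one in \cite{BDFR}. It describes the linear span of the homomorphisms between Grassmann algebras, splits $\fA_G$ by multidegree, and derives a convolution formula for the components. It then defines a product with signs on the top components and passes to an inductive limit. Associativity, compatibility with the limit, and naturality and multiplicativity of $\sigma_G$ each require a computation. Our aim is a proof which needs none of these steps.

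The statement has to be corrected in one respect: the axioms of \cite{BDFR} allow functors which have no natural embedding into any tensor product (Section~\ref{sec:Grass}). The obstruction is torsion, that is, elements annihilated by a product of new Grassmann generators. We prove that the universal family $\sigma_G$ always exists and that its kernel is exactly the torsion (Section~\ref{sec:proof}). The full conclusion of \cite[Thm.~3.2]{BDFR} thus follows in every case in which it is true.

The idea is to recover a Fermi field $\psi$ as a fraction $(t\psi)/t$, where
\[
t=\theta_1\theta_2+\theta_3\theta_4+\cdots
\]
is built from additional generators. This element is central and, unlike its partial sums, not nilpotent. A single four-term identity shows that after inverting $t$ every element has a unique expansion in the generators of $G$. This expansion is $\sigma_G$. It is natural and multiplicative by construction.

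Adding variables and then inverting an element in order to make an object free is a method known from the shift theorems of representation stability \cite[Thm.~5.1]{BDES}, \cite[\S3]{Sno}, the first of which is due to Nagpal \cite{Nag}. Torsion is a basic notion there as well; see \cite{SS}, and \cite{Gan} for the exterior algebra. The description of graded objects by functors of Grassmann algebras is the even rules principle \cite{DM}, and a criterion for such a functor to come from a graded vector space is given, following Molotkov, in \cite[\S3]{Sac}. Our proof uses no result of these papers or of \cite{BDFR}.

In Section~\ref{sec:Fermi} we return to Fermi fields and treat the involution. The appendix deals with a weaker reading of the word ``embedding''.

\section{Covariant Grassmann multiplication and torsion}\label{sec:Grass}

Algebras are real, associative, unital and $\ZZ_2$-graded, and homomorphisms preserve unit and degree.\footnote{The algebras other than the Grassmann algebras may also be taken to be complex, with complex linear homomorphisms between them. The proofs are the same.} Tensor products are taken over $\RR$ and carry the product
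\[
(g\ox a)(h\ox b)=(-1)^{\dg(a)\dg(h)}\,gh\ox ab\ .
\]
The letters $G,H,K$ denote finite dimensional Grassmann algebras. A homomorphism between them is specified by arbitrary odd images of the generators. We write $\Lambda_m$ for the Grassmann algebra on $\theta_1,\dots,\theta_m$, and $K[\eta]=K\oplus\eta K$ for $K$ with one more generator $\eta$.

\begin{definition}[{\cite[Def.~3.1]{BDFR}}]\label{def:cov}
A covariant Grassmann multiplication algebra is a functor $\fG:G\mapsto\fA_G$ from Grassmann algebras to algebras, with injective homomorphisms $\iota_G:G\to\fA_G$ natural in $G$, such that:
\begin{enumerate}
\item $\iota_G(g)\,a=(-1)^{\dg(g)\dg(a)}a\,\iota_G(g)$ for homogeneous $g\in G$ and $a\in\fA_G$.
\item Every real linear relation $\sum_i\lambda_i\chi_i=0$ among homomorphisms $\chi_i:G\to H$ implies $\sum_i\lambda_i\,\fG\chi_i=0$.
\end{enumerate}
\end{definition}

We write $g$ for $\iota_G(g)$. The inclusion $G\subset G\ox H$ has a left inverse, so we may also regard $\fA_G$ as a subalgebra of $\fA_{G\ox H}$.

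The model is the functor $\fG^\fA:G\mapsto G\ox\fA$ for a fixed algebra $\fA$. A \emph{morphism} $\sigma:\fG\Rightarrow\fG^\fA$ is a family of homomorphisms $\sigma_G:\fA_G\to G\ox\fA$ with
\begin{align}
\sigma_H\circ\fG\chi&=(\chi\ox\id)\circ\sigma_G&&\text{for all }\chi:G\to H\ ,\label{eq:nat}\\
\sigma_G(g)&=g\ox1&&\text{for all }g\in G\ .\label{eq:par}
\end{align}
It is a \emph{natural embedding} if all $\sigma_G$ are injective. Condition \eqref{eq:par} is tacit in \cite{BDFR}; see the appendix.

Call $a\in\fA_G$ a \emph{torsion element} if, for some $m$,
\[
\theta_1\cdots\theta_m\,a=0\quad\text{in }\fA_{G\ox\Lambda_m}\ .
\]
Every morphism annihilates such an element, because $\theta_1\cdots\theta_m\,\sigma_G(a)=0$ in $G\ox\Lambda_m\ox\fA$ forces $\sigma_G(a)=0$. We call $\fG$ \emph{torsion free} if all its torsion elements vanish. This is necessary for a natural embedding to exist, and it does not follow from Definition~\ref{def:cov}.

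\begin{example}\label{ex:counter}
Let $G_+$ be the ideal generated by the odd elements of $G$, and put
\[
\fA_G\doteq G\times(G/G_+^2)\ ,\qquad \iota_G(g)\doteq(g,[g])\ ,\qquad
\fG\chi\,(g,[h])\doteq(\chi(g),[\chi(h)])\ .
\]
This is a functor, since $\chi(G_+^2)\subset H_+^2$ for $\chi:G\to H$. The maps $\iota_G$ are natural and injective. Property (1) holds because $\fA_G$ is graded commutative, and (2) because the formula for $\fG\chi$ is linear in $\chi$.

Consider the injective homomorphism $\chi:\RR[\eta]\to\Lambda_3$ with $\chi(\eta)=\theta_1\theta_2\theta_3$. (Such homomorphisms are admitted in \cite{BDFR} and are used in the proof of Lemma~3.3 there.) The element $a=(0,[\eta])$ of $\fA_{\RR[\eta]}$ is nonzero, and $\fG\chi(a)=0$. For any family satisfying \eqref{eq:nat} we obtain
\[
(\chi\ox\id)\bigl(\sigma_{\RR[\eta]}(a)\bigr)=0\ ,\qquad\text{hence}\qquad\sigma_{\RR[\eta]}(a)=0\ .
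\]
So the injectivity claim of \cite[Thm.~3.2]{BDFR} fails, whether or not \eqref{eq:par} is imposed.
\end{example}

The gap in \cite{BDFR} is in the third part of the proof, where the canonical maps into the inductive limit are taken to be injective. The connecting maps multiply by new generators and therefore eventually annihilate torsion elements.

\section{Reconstruction by localization}\label{sec:proof}

We can now state the reconstruction theorem in its exact form.

\begin{theorem}\label{thm:main}
For every covariant Grassmann multiplication algebra $\fG$ there are an algebra $\fA$ and a morphism $\sigma:\fG\Rightarrow\fG^\fA$ with the following properties.
\begin{itemize}
\item[$(i)$] For every algebra $\fA'$ and every morphism $\sigma':\fG\Rightarrow\fG^{\fA'}$, injective or not, there is exactly one homomorphism $\tau:\fA\to\fA'$ with $\sigma'_G=(\id\ox\tau)\circ\sigma_G$ for all $G$.
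\item[$(ii)$] The kernel of $\sigma_G$ is the set of torsion elements of $\fA_G$.
\end{itemize}
In particular, if $\fG$ is torsion free, then $\sigma$ is a universal natural embedding. Otherwise $\fG$ has no natural embedding.
\end{theorem}

The proof has three parts. We examine a single generator, then invert $t$, and finally check universality.

\medskip\noindent\emph{First part of the proof.}
An element of $\fA_{K[\eta]}$ need not have an expansion $b+\eta c$ with $b,c\in\fA_K$, and an expansion need not be unique. Both defects disappear after multiplication by an odd parameter.

\begin{lemma}\label{lem:one}
Let $\xi\in K$ be odd.
\begin{itemize}
\item[$(a)$] If $a\in\fA_{K[\eta]}$, then $\xi a\in\fA_K+\eta\,\fA_K$.
\item[$(b)$] If $b,c\in\fA_K$ and $b+\eta c=0$, then $b=0$ and $\xi c=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The substitution $K[\eta]\to K$, $\eta\mapsto\xi$, induces a homomorphism $\fA_{K[\eta]}\to\fA_K$, written $a\mapsto a(\xi)$. It fixes $\fA_K$ and sends $\eta$ to $\xi$. Substituting first $0$ and then $\xi$ proves $(b)$.

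For $(a)$ adjoin a further generator $\zeta$. Let $\chi_{u,v}:K[\eta][\zeta]\to K[\eta]$ be the homomorphism which fixes $K$ and sends $\zeta\mapsto u$, $\eta\mapsto v$. Then
\begin{equation}\label{eq:four}
\chi_{\xi,\eta}+\chi_{\eta,\xi}=\chi_{\xi,\xi}+\chi_{\eta,\eta}\ ,
\end{equation}
since both sides are left $K$-linear and send the basis $1,\ \zeta,\ \eta,\ \zeta\eta$ to $2,\ \xi+\eta,\ \xi+\eta,\ 0$. By property (2) we may apply $\fG$ to \eqref{eq:four}. Evaluation on $\zeta a$ gives\footnote{Written as $(\xi-\eta)a=(\xi-\eta)a(\xi)$, this is the familiar property of the delta function in Berezin's calculus \cite{Ber}.}
\[
\xi a+\eta\,a(\xi)=\xi\,a(\xi)+\eta a\ .
\]
The case $\xi=0$ reads $\eta a=\eta\,a(0)$. Hence
\begin{equation}\label{eq:expand}
\xi a=\xi\,a(\xi)+\eta\,\bigl(a(0)-a(\xi)\bigr)\ ,
\end{equation}
which proves $(a)$.
\end{proof}

\noindent\emph{Second part of the proof.}
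For $N\ge1$ put $t_N\doteq\sum_{k=1}^N\theta_{2k-1}\theta_{2k}\in\Lambda_{2N}$. The summands commute and have square zero, so
\begin{equation}\label{eq:power}
t_N^{\,N}=N!\;\theta_1\cdots\theta_{2N}\ .
\end{equation}
Consider the algebra of sequences
\[
\fP_G\doteq\prod_{N\ge1}\fA_{G\ox\Lambda_{2N}}\ ,
\]
in which a sequence is even or odd if all its entries are. The sequence $t\doteq(t_N)_N$ is even, and it is central by property (1). We can therefore form the ordinary algebra of fractions
\[
\fB_G\doteq\fP_G[t^{-1}]\ .
\]
Its elements are the $x/t^k$ with $x\in\fP_G$, and $x/t^k=0$ if and only if $t^mx=0$ for some $m\ge1$.

A homomorphism $\chi:G\to H$ acts on sequences entrywise by $\fG(\chi\ox\id)$ and fixes $t$. Thus $G\mapsto\fB_G$ is a functor, and as before $\fB_G\subset\fB_{G\ox H}$. In particular every $\fB_G$ contains $\fB\doteq\fB_\RR$. We have two homomorphisms, both natural in $G$:
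\begin{align*}
j_G&:\fA_G\to\fB_G\ ,& j_G(a)&\doteq(a,a,\dots)/1\ ,\\
\mu_G&:G\ox\fB\to\fB_G\ ,& \mu_G(g\ox b)&\doteq g\,b\ .
\end{align*}
Here $g$ stands for $j_G(g)$, and $\mu_G$ is multiplicative by property (1).

\begin{lemma}\label{lem:iso}
$\mu_G$ is an isomorphism.
\end{lemma}

\begin{proof}
This is clear for $G=\RR$. By induction on the number of generators, it suffices to show that each element of $\fB_{G[\eta]}$ is uniquely of the form $b+\eta c$ with $b,c\in\fB_G$. We apply Lemma~\ref{lem:one} in the $N$th entry, with $K=G\ox\Lambda_{2N}$. Since $t_N$ is a sum of products of two odd elements of $K$, both $(a)$ and $(b)$ hold with $t_N$ in place of $\xi$.

For $x\in\fP_{G[\eta]}$, part $(a)$ gives $tx=y+\eta z$ with $y,z\in\fP_G$. So $x/t^k=y/t^{k+1}+\eta\,z/t^{k+1}$, which proves existence. If $y/t^k+\eta\,z/t^k=0$ with $y,z\in\fP_G$, then $t^my+\eta\,t^mz=0$ for some $m$. Part $(b)$ gives $t^my=0$ and $t^{m+1}z=0$, so both fractions vanish. This proves uniqueness.
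\end{proof}

We now define
\begin{equation}\label{eq:sigma}
\sigma_G\doteq\mu_G^{-1}\circ j_G:\fA_G\to G\ox\fB\ .
\end{equation}
As a composite of natural homomorphisms it satisfies \eqref{eq:nat}, and \eqref{eq:par} holds because $\mu_G(g\ox1)=j_G(g)$. In a monomial basis $(\eta_I)$ of $G$ write
\begin{equation}\label{eq:coeff}
\sigma_G(a)=\sum_I\eta_I\ox a_I\ ,\qquad\text{that is,}\qquad j_G(a)=\sum_I\eta_I\,a_I\ .
\end{equation}
Let $\fA$ be the subalgebra of $\fB$ generated by the coefficients $a_I$, for all $G$ and all $a\in\fA_G$. It is graded, since homogeneous elements have homogeneous coefficients. So $\sigma$ is a morphism $\fG\Rightarrow\fG^\fA$.

If $\sigma_G(a)=0$, then $j_G(a)=0$, so there is an $m\geq1$ with $t_N^{\,m}a=0$ for all $N$. Taking $N=m$ and using \eqref{eq:power}, we see that $a$ is a torsion element. The converse holds for every morphism, as noted in Section~\ref{sec:Grass}. This proves $(ii)$.

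\medskip\noindent\emph{Third part of the proof.}
Let $\sigma':\fG\Rightarrow\fG^{\fA'}$ be a morphism. A homomorphism $\tau$ as in $(i)$ must send $a_I$ to the coefficient of $\eta_I$ in $\sigma'_G(a)$, so there is at most one. To construct it, put
\[
\fB'\doteq\Bigl(\prod_{N\geq1}\Lambda_{2N}\ox\fA'\Bigr)[t^{-1}]\ .
\]
By \eqref{eq:power}, the constant sequences embed $\fA'$ into $\fB'$. The entrywise action of $\sigma'$ on sequences fixes $t$, by \eqref{eq:par}. It therefore induces homomorphisms
\[
T_G:\fB_G\to\Bigl(\prod_{N\geq1}G\ox\Lambda_{2N}\ox\fA'\Bigr)[t^{-1}]=G\ox\fB'\ ,
\]
where the equality holds because $G$ is finite dimensional. Naturality of $\sigma'$ for the inclusions of the two factors of $G\ox\Lambda_{2N}$ gives $T_G\circ j_G=\sigma'_G$ and $T_G(b)=1\ox T_\RR(b)$ for $b\in\fB$. Applying $T_G$ to the second equation in \eqref{eq:coeff}, we find
\[
\sigma'_G(a)=\sum_I\eta_I\ox T_\RR(a_I)\ .
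\]
The left side lies in $G\ox\fA'$, so every $T_\RR(a_I)$ lies in $\fA'$. Hence $T_\RR$ restricts to a homomorphism $\tau:\fA\to\fA'$ with $\sigma'_G=(\id\ox\tau)\circ\sigma_G$. This proves $(i)$ and the theorem.\qed

\section{Application to Fermi fields}\label{sec:Fermi}

In \cite[\S4]{BDFR} the theorem is applied to a covariant Grassmann multiplication algebra generated by S-matrices $S_G(F)$, and $\fA_G$ is then treated as a subalgebra of $G\ox\fA$. By Theorem~\ref{thm:main}, this is legitimate once $\fA_G$ has been divided by its torsion. The quotient still contains $G$: no nonzero element of $G$ is a torsion element, since the maps $\iota_{G\ox\Lambda_m}$ are injective. All defining relations pass to the images $\sigma_G(S_G(F))$. So the correction does not affect identities in $\fA$ which are derived from these relations, such as the anticommutation rules of \cite[\S5]{BDFR}.

The fields themselves are explicit fractions. Let $F$ be an odd local functional and $a=S_{\RR[\eta]}(\eta F)$. Naturality of $S$ gives $a(0)=1$ and $a(\xi)=S_K(\xi F)$ for odd $\xi\in K$. Take $\xi=\theta_{2k}$ in \eqref{eq:expand}, multiply from the left by $\theta_{2k-1}$, and sum over $k$. The result is $\sigma_{\RR[\eta]}(a)=1+\eta\ox i\Phi(F)$ with
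\[
i\Phi(F)=t^{-1}\Bigl(\sum_{k=1}^N\theta_{2k-1}\bigl(S_{\Lambda_{2N}}(\theta_{2k}F)-1\bigr)\Bigr)_{N\ge1}\ .
\]

The involution is inherited in the same way as the product. Suppose that the $\fA_G$ are graded *-algebras, that the Grassmann generators are selfadjoint, and that the inclusions of $\fA_G$ and $\fA_H$ into $\fA_{G\ox H}$ preserve the involution. Then $t^*=-t$, and $(x/t^k)^*\doteq(-1)^kx^*/t^k$ defines an involution on $\fB_G$. With the usual rule
\[
(g\ox b)^*=(-1)^{\dg(g)\dg(b)}g^*\ox b^*\ ,
\]
both $j_G$ and $\mu_G$ are *-homomorphisms, and so is $\sigma_G$. For homogeneous $a$ this gives $(a_I)^*=\pm(a^*)_I$, so $\fA$ is a *-subalgebra of $\fB$. If $\sigma'$ preserves the involution, then so do $T_\RR$ and $\tau$.

\section{Conclusions and Outlook}

The reconstruction of the field algebra rests on the relation \eqref{eq:four}, which is the only instance of the linearity axiom that we used. This relation makes expansions in Grassmann variables exist and be unique up to a factor $t$, and division by $t$ loses precisely the torsion.

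We have not decided whether the algebras defined by the relations of \cite[\S4]{BDFR} are already torsion free. This matters for arguments which require that the S-matrices acquire no additional relations in $\fA$.

\appendix
\section{Embeddings which move the parameters}

Call a family of homomorphisms $\fA_G\to G\ox\fA'$ a \emph{weak morphism} if it satisfies \eqref{eq:nat}, but not necessarily \eqref{eq:par}. The algebra constructed in \cite{BDFR} is not universal for these. Indeed, for $\fA_G=G$ that construction gives $\fA=\RR$ and $\sigma=\id$, and the parity automorphisms $g\mapsto(-1)^{\dg(g)}g$ form an injective weak morphism which does not factor through $\sigma$. This is why we included \eqref{eq:par}.

The weak version of the theorem nevertheless holds, with a different algebra. It follows from the standard construction of universal coacting algebras by generators and relations (cf.\ \cite{Tam}).

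\begin{proposition}
For every covariant Grassmann multiplication algebra $\fG$ there are an algebra $\widetilde\fA$ and a weak morphism $\widetilde\sigma:\fG\Rightarrow\fG^{\widetilde\fA}$ through which every weak morphism factors uniquely, as in Theorem~\ref{thm:main}$(i)$. It is injective whenever an injective weak morphism exists, and in particular if $\fG$ is torsion free.
\end{proposition}

\begin{proof}
Every Grassmann algebra is isomorphic to some $\Lambda_n$, so it suffices to consider these. For each $n$ and each $I\subset\{1,\dots,n\}$ take a copy of the vector space $\fA_{\Lambda_n}$, with elements $[a]_{n,I}$ of degree $\dg(a)+|I|$. Let $\mathfrak T$ be the tensor algebra of the direct sum of these copies, and put
\[
s_n(a)\doteq\sum_I\theta_I\ox[a]_{n,I}\in\Lambda_n\ox\mathfrak T\ ,
\]
where $(\theta_I)$ is the monomial basis. Let $\widetilde\fA$ be the quotient of $\mathfrak T$ by the ideal generated by the coefficients of
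\[
s_n(1)-1\ ,\qquad s_n(ab)-s_n(a)s_n(b)\ ,\qquad s_m(\fG\chi(a))-(\chi\ox\id)(s_n(a))\ ,
\]
for all homogeneous $a,b\in\fA_{\Lambda_n}$ and all $\chi:\Lambda_n\to\Lambda_m$. This ideal is graded, and the $s_n$ induce a weak morphism $\widetilde\sigma$.

Given a weak morphism $\sigma'$, a factorization must send $[a]_{n,I}$ to the coefficient of $\theta_I$ in $\sigma'_{\Lambda_n}(a)$. This prescription defines a homomorphism on $\mathfrak T$ which annihilates the ideal. So the factorization exists and is unique, and $\ker\widetilde\sigma_G\subset\ker\sigma'_G$. If $\fG$ is torsion free, Theorem~\ref{thm:main} supplies an injective $\sigma'$.
\end{proof}

\end{document}
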